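\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\STAR}{\mathsf{STAR}}
\newcommand{\SLOW}{\mathsf{SLOW}}

\title{Beating Factor 2 for Preemptive Open Shop\\ via Iterated Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open shop scheduling with total weighted completion time. The best
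known guarantee for the preemptive problem is the $2+\varepsilon$ of
Queyranne and Sviridenko (2002), and no factor below $2$ is possible for the
closely related concurrent open shop unless $P=NP$. We show that preemptive
open shop can be approximated below $2$: our deterministic algorithm has
ratio $1.9997$, even with release dates. For Data Migration we improve the
ratio from $2.617$ to $1+\sqrt2<2.415$ and the asymptotic ratio from
$2+\varepsilon$ to $1.9998$. For non-preemptive open shop we improve $4.96$
to $4.67$.

To get below $2$, we apply the iterated rounding recently used for coflows
to whole jobs instead of single edges.
\end{abstract}

\section{Introduction}

In an open shop, every job consists of operations on prescribed machines.
The operations can be performed in any order, but at any moment a machine
serves at most one job and a job visits at most one machine. Thus jobs and
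machines are the two sides of a bipartite graph, the operations are its
edges, and the operations in progress form a matching. Data Migration is the
same problem on an arbitrary multigraph with unit edges: a vertex is a
storage device, and it completes when all its transfers are done. In both
problems we minimize the weighted sum of completion times.

With preemption, the makespan of an open shop can be minimized in polynomial
time~\cite{GS76}, but the sum of completion times is NP-hard to
minimize~\cite{LB85}. Queyranne and Sviridenko obtained a
$3$-approximation~\cite{QS02a} and then a
$(2+\varepsilon)$-approximation~\cite{QS02b}. The latter solves a linear
program and runs its solution in slow motion, a technique due to Schulz and
Skutella~\cite{SS97}. To our knowledge, it has remained open since then
whether a factor below $2$ is achievable. Neighboring problems point in both
directions. If a job may visit many machines simultaneously, we get the
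concurrent open shop, where $2$ is achievable~\cite{MQSSU10} and optimal
unless $P=NP$~\cite{SS13}. This lower bound carries over to Coflow
Scheduling. For preemptive scheduling on unrelated machines, in contrast,
Im and Li~\cite{IL16} lowered the factor $2$ to $1.99971$, and
Sitters~\cite{Sit17} lowered it further.

For Data Migration, Kim~\cite{Kim05} gave a $3$-approximation, and
Mestre~\cite{Mes10} reached $1+\phi\approx2.618$ by adaptive local ratio.
Rohwedder and Schnaars~\cite{RS26} recently improved this to $2.617$. They
also proved an asymptotic ratio of $2+\varepsilon$ for arbitrary groups of
edges, which is optimal in that generality. For edges of arbitrary length
and no preemption, the factor $5.83$ for open shop~\cite{QS02a} was reduced
to $4.96$ by Gandhi, Halld\'orsson, Kortsarz, and Shachnai~\cite{GHKS06}.

Our starting point is the progress on Coflow Scheduling by Rohwedder and
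Schnaars~\cite{RS25} and by Cherniavskii et al.~\cite{CFK26}. Both papers
obtain deadlines by slow motion and then assign edges to time blocks by
iterated rounding. The second paper shows that the block capacities need to
be exceeded only by one. In that framework a factor $2$ is lost before the
rounding starts. We use the rounding to choose the deadlines themselves.

\subsection{Our Contribution}

The following results hold on arbitrary multigraphs, in the model defined in
Section~\ref{sec:prelim}. All algorithms are deterministic and run in
polynomial time.

\begin{theorem}[With preemption]\label{thm:pmtn}
Preemptive open shop with release dates and total weighted completion time
can be approximated within $1.9997$.
\end{theorem}

\begin{theorem}[Data Migration]\label{thm:dm}
Data Migration can be approximated within $1+\sqrt2$. One can also compute a
schedule of cost at most $1.9998\OPT+O(W)$, where $W$ is the total weight.
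\end{theorem}

\begin{theorem}[Without preemption]\label{thm:nonpmtn}
Non-preemptive open shop with release dates and total weighted completion
time can be approximated within $4.67$.
\end{theorem}

Table~\ref{tab:comparison} compares these bounds with earlier ones. The
point of Theorem~\ref{thm:pmtn} is that $2$ is not the approximation
threshold, and we have not optimized the margin. For Data Migration we get
below $2$ only in the asymptotic sense.

\begin{table}[htbp]
\caption{Guarantees for total weighted completion time. The asymptotic
column allows an additive term proportional to the total weight.}
\label{tab:comparison}
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
&\multicolumn{2}{c}{Open shop}&\multicolumn{2}{c}{Data Migration}\\
Work&preemptive&non-preemptive&absolute&asymptotic\\
\midrule
Queyranne--Sviridenko (2002)~\cite{QS02a,QS02b}&$2+\varepsilon$&$5.83$&---&---\\
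Kim (2005)~\cite{Kim05}&---&---&$3$&---\\
Mestre (2010)~\cite{Mes10}&---&---&$2.619$&---\\
Gandhi et al.\ (2006, 2013)~\cite{GHKS06}&---&$4.96$&---&---\\
Rohwedder--Schnaars (2026)~\cite{RS26}&---&---&$2.617$&$2+\varepsilon$\\
\midrule
This paper&$\mathbf{1.9997}$&$\mathbf{4.67}$&$\mathbf{2.415}$&$\mathbf{1.9998}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Iterated rounding of stars.}
The argument of Cherniavskii et al.~\cite{CFK26} compares the number of
fractional variables in a capacity constraint with their sum. In effect, a
variable of value $x$ pays $x$ to its assignment constraint and divides
$1-x$ between the capacity constraints of its two endpoints. Counting of
this kind also appears in the work of Kir\'aly, Lau, and Singh~\cite{KLS12},
and error bounds in terms of column sums go back to Beck and
Fiala~\cite{BF81} and Karp et al.~\cite{KLRTVV87}. We let one variable
assign an entire job, that is, a star of edges, to a block. It divides $1-x$
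among the job's machines in proportion to the lengths of the operations.
The error in a block is then at most the length of one job, regardless of
how many machines the job visits. This gives a nearly optimal schedule when
jobs are short compared with their completion times.

\paragraph{Slow motion for long jobs.}
A job in an open shop cannot complete before its own total length has
elapsed. This is the property that the concurrent open shop lacks. It implies that slow
motion loses less than a factor $2$ unless jobs are short on average, which
is the case handled by the rounding. The same estimate, combined with list
scheduling, gives the factors $1+\sqrt2$ and $4.67$. Balancing a bound on
job lengths against a bound on machine loads also underlies the analyses
in~\cite{GHKS06,Mes10}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and states the results we cite.
Section~\ref{sec:rounding} gives the linear program and the rounding
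theorem. Section~\ref{sec:pmtn} builds two preemptive schedules and derives
Theorem~\ref{thm:pmtn}. Section~\ref{sec:nonpmtn} proves
Theorems~\ref{thm:dm} and~\ref{thm:nonpmtn}.

\section{Definitions and Known Results}\label{sec:prelim}

\subsection{The scheduling problem}

Let $G=(V,E)$ be a loopless multigraph whose edges have positive integer
lengths $p_e$ and nonnegative integer release dates $r_e$. We write
$\delta(v)$ for the set of edges at $v$, and $p_{uv}$ for the total length
of the edges joining $u$ and $v$. The \emph{length} of a vertex is
$d_v=\sum_u p_{uv}$.

A set $J\subseteq V$ of non-isolated vertices, called \emph{jobs}, carries
positive weights $w_v$. All edges at a job $v$ have the same release date
$r_v$. We assume that every edge has an endpoint in $J$, since other edges
can be postponed to the end.

A \emph{schedule} consists of finitely many disjoint time intervals, in each
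of which a matching of released edges is processed. Every edge $e$ must be
processed for a total time $p_e$. The schedule is \emph{non-preemptive} if
each edge is processed without interruption. The completion time $C_v$ is
the time at which the last edge of $\delta(v)$ finishes, and the cost is
$\sum_{v\in J}w_vC_v$. We denote by $\OPT$ the optimal cost of the variant
under discussion.

\emph{Open shop} is the case in which $G$ is bipartite and $J$ is one of its
sides. \emph{Data Migration} is the non-preemptive case with $p_e=1$ and
$r_e=0$ for all edges; its vertices of weight zero are the vertices outside
$J$. We use the notation
\[
 \ell_v=r_v+d_v,\qquad D=\sum_{v\in J}w_v\ell_v,\qquad W=\sum_{v\in J}w_v .
\]
Every schedule satisfies $C_v\ge\ell_v\ge1$ for all $v\in J$.

\subsection{Known results}

Let $\mathcal M(G)$ be the convex hull of the indicator vectors of the
matchings of $G$.

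\begin{lemma}[Edmonds~\cite{Edm65}; Gr\"otschel--Lov\'asz--Schrijver~\cite{GLS88}]
\label{lem:polytope}
The polytope $\mathcal M(G)$ has a polynomial-time separation oracle. A
rational point of $\mathcal M(G)$ can be written in polynomial time as a
convex combination of matchings.
\end{lemma}

The next result is needed only for the second part of Theorem~\ref{thm:dm}.

\begin{lemma}[{Rohwedder--Schnaars~\cite[Section~3]{RS26}}]\label{lem:rs}
Consider an instance of Data Migration and integer deadlines
$(\bar C_v)_{v\in J}$ that are met by some preemptive schedule. For every
integer $q\ge2$, one can compute in polynomial time a non-preemptive
schedule with $C_v\le(1+14/q)\bar C_v+q+14$ for all $v\in J$.
\end{lemma}

The hypothesis in~\cite{RS26} is that the edges can be assigned fractionally
to time blocks before their deadlines, subject to the degree and odd-set
inequalities of each block. The amounts that a preemptive schedule processes
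in the blocks form such an assignment.

\section{Fractional Scheduling and Iterated Rounding}\label{sec:rounding}

\subsection{Fractional Schedule}

Put $H=\max_e r_e+\sum_e p_e$. Deleting idle time after the last release
date delays no job, so it suffices to consider schedules that end by time
$H$. Fix $\eta>0$; unless stated otherwise, $\eta=10^{-6}$. Let
$0=t_0<t_1<\dots<t_k$ list the number $0$, the release dates, and the powers
$(1+\eta)^i$ for $0\le i\le\lceil\log_{1+\eta}H\rceil$. For Data Migration
we instead take all integers from $0$ to $H=|E|$.

In the following program, $x_{e,i}$ is the amount of $e$ processed in
$(t_{i-1},t_i]$, and $y_{v,i}$ is the extent to which job $v$ completes in
this interval. The index $i$ ranges over $1,\dots,k$.
\begin{align}
 \min\quad&\sum_{v\in J}w_v\sum_i t_i\,y_{v,i}\tag{LP}\label{lp}\\
 \text{subject to}\quad
 &(x_{e,i})_{e\in E}\in(t_i-t_{i-1})\,\mathcal M(G)&&\forall i,
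   \tag{LP.1}\label{lp1}\\
 &\sum_{j\le i}x_{e,j}\ge p_e\sum_{j\le i}y_{v,j}
   &&\forall v\in J,\ \forall e\in\delta(v),\ \forall i,
   \tag{LP.2}\label{lp2}\\
 &\sum_i y_{v,i}=1,\qquad y_{v,i}\ge0&&\forall v\in J,\ \forall i,
   \tag{LP.3}\label{lp3}\\
 &x_{e,i}=0\ \text{ if }t_{i-1}<r_e,\qquad
  y_{v,i}=0\ \text{ if }t_i<\ell_v.\tag{LP.4}\label{lp4}
\end{align}
By Lemma~\ref{lem:polytope}, we can compute an optimal solution in
polynomial time. Let $\Lambda$ be its value. For $v\in J$, let $\tau_v$ be a
random variable that equals $t_i$ with probability $y_{v,i}$, and put
$F_v(t)=\Pr[\tau_v\le t]$. Then
\[
 \tau_v\ge\ell_v,\qquad \Lambda=\sum_{v\in J}w_v\,\Ex\tau_v\ge D .
\]

\begin{lemma}\label{lem:lp}
With or without preemption, $\Lambda\le(1+\eta)\OPT$. For Data Migration,
$\Lambda\le\OPT$. Moreover,
\begin{equation}\label{eq:prefix}
 \sum_{v\in J}p_{uv}F_v(t)\le t\qquad(u\in V,\ t\ge0).
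\end{equation}
\end{lemma}

\begin{proof}
Given a schedule, let $x$ record its processing, and set $y_{v,i}=1$ for the
smallest $t_i\ge C_v$. This solution is feasible, because the release dates
are among the points $t_i$ and $C_v\ge\ell_v$. Since $C_v\ge1$, the chosen
point satisfies $t_i\le(1+\eta)C_v$. In Data Migration, rounding all
starting times down to integers preserves feasibility, so we may assume
$t_i=C_v$.

For \eqref{eq:prefix}, let $t_i$ be the largest point not exceeding $t$. By
\eqref{lp2}, the left-hand side is at most
$\sum_{e\in\delta(u)}\sum_{j\le i}x_{e,j}$. By \eqref{lp1}, this is at most
$t_i$.
\end{proof}

\subsection{The Iterated Rounding Procedure}

We now round a fractional assignment of jobs to a finite set $\calB$ of
blocks. Assigning $v$ to $b$ puts load $p_{uv}$ on the pair $(u,b)$ for
every vertex $u$.

\begin{theorem}[Iterated rounding of stars]\label{thm:rounding}
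For each $v\in J$, let $(z_{v,b})_{b\in\calB}$ be a probability vector and
let $c_{v,b}$ be costs. Suppose that $\Delta_b>0$ and that
$d_v\le\Delta_b$ whenever $z_{v,b}>0$. In polynomial time one can find
$\beta:J\to\calB$ such that $z_{v,\beta(v)}>0$ for all $v\in J$,
\[
 \sum_{v\in J}c_{v,\beta(v)}\le\sum_{v\in J}\sum_{b\in\calB}c_{v,b}z_{v,b},
\]
and
\begin{equation}\label{eq:block-error}
 \sum_{v:\,\beta(v)=b}p_{uv}\le\sum_{v\in J}p_{uv}z_{v,b}+\Delta_b
 \qquad(u\in V,\ b\in\calB).
\end{equation}
\end{theorem}

\begin{proof}
We use variables $\xi_{v,b}\in[0,1]$, some of which are frozen at $0$ or
$1$, and a set $\calC\subseteq V\times\calB$ of active pairs. Initially all
pairs are active, and the variables with $z_{v,b}=0$ are frozen at $0$.
Consider the system
\begin{equation}\label{eq:system}
 \sum_{b\in\calB}\xi_{v,b}=1\quad(v\in J),\qquad
 \sum_{v\in J}p_{uv}\xi_{v,b}=\sum_{v\in J}p_{uv}z_{v,b}
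 \quad((u,b)\in\calC).
\end{equation}
At the start, $z$ is a solution. We repeat two steps.
\begin{enumerate}
\item Compute an extreme point $\xi$ of \eqref{eq:system} that minimizes
$\sum c_{v,b}\xi_{v,b}$, and freeze all its integral variables. Let $\calF$
index the variables that remain. Stop if $\calF=\varnothing$.
\item Remove from $\calC$ a pair $(u,b)$ for which
\[
 s(u,b):=\sum_{v:\,(v,b)\in\calF}p_{uv}(1-\xi_{v,b})\le\Delta_b .
\]
\end{enumerate}

We claim that such a pair exists whenever $\calF\ne\varnothing$. Let $J'$ be
the set of jobs that have a variable in $\calF$. The fractional variables of
each such job sum to one, so
\[
 \sum_{(v,b)\in\calF}\xi_{v,b}=|J'|,\qquad|\calF|\ge2|J'|>|J'| .
\]
Since $\xi$ is an extreme point, $|\calF|\le|J'|+|\calC|$. In particular,
$\calC$ is nonempty. If every active pair had $s(u,b)>\Delta_b$, then
\[
 |\calC|<\sum_{(u,b)\in\calC}\frac{s(u,b)}{\Delta_b}
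 \le\sum_{(v,b)\in\calF}(1-\xi_{v,b})\frac{d_v}{\Delta_b}
 \le\sum_{(v,b)\in\calF}(1-\xi_{v,b})=|\calF|-|J'|,
\]
a contradiction.

Thus the procedure stops after at most $|V||\calB|+1$ rounds with an
integral solution, which defines $\beta$. Each solution is feasible for the
next round, so the cost never increases. Pairs that stay active satisfy
\eqref{eq:block-error} with no error. When a pair $(u,b)$ is removed, its
load still has the original value, and rounding the remaining variables can
add at most $s(u,b)\le\Delta_b$ to it.
\end{proof}

\section{Scheduling with Preemption}\label{sec:pmtn}

We construct two schedules from the solution of \eqref{lp}. The first is
good when $D/\Lambda$ is small, and the second is good otherwise.

\subsection{List Scheduling}

\begin{definition}\label{def:labels}
Numbers $(P_v)_{v\in J}$ are \emph{admissible labels} if $P_v\ge d_v$ for
all $v\in J$ and
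\[
 \sum_{v\in J:\,P_v\le t}p_{uv}\le t\qquad(u\in V,\ t\ge0).
\]
The label $P_e$ of an edge is the smallest label of a job incident with it.
\end{definition}

Admissible labels satisfy
\begin{equation}\label{eq:edge-labels}
 \sum_{e\in\delta(u):\,P_e\le t}p_e\le t\qquad(u\in V,\ t\ge0).
\end{equation}
Indeed, if $u$ is a job with $P_u\le t$, then the sum is at most $d_u\le t$.
Otherwise every edge in the sum joins $u$ to a job of label at most $t$, and
the definition applies.

\begin{lemma}\label{lem:list}
Given admissible labels, one can compute in polynomial time a schedule with
\[
 C_v\le P_v+\ell_v\qquad(v\in J).
\]
If all edges have unit length, the schedule is non-preemptive.
\end{lemma}

\begin{proof}
Sort the edges by nondecreasing label. At every release date and every
completion of an edge, scan the released unfinished edges in this order and
greedily select a matching. Process it until the next such event. There are
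at most $2|E|$ events, and they occur at integer times. Hence unit edges are
never interrupted.

Let $e$ join a job $v$ to a vertex $u$. At each moment between $r_v$ and the
completion of $e$, either an edge at $v$ is processed, or an edge at $u$
that precedes $e$ is processed. The first case takes total time at most
$d_v$. By \eqref{eq:edge-labels}, the second takes at most $P_e\le P_v$.
\end{proof}

\subsection{Scheduling via Iterated Rounding}

For rational constants $\gamma>1$ and $K\ge1$, put
\begin{equation}\label{eq:constants}
 \mu=1+\frac{\gamma}{K(\gamma-1)},\qquad a=\mu\,\frac{\gamma-1}{\ln\gamma}.
\end{equation}
Algorithm $\STAR_{\gamma,K}$ has three steps.

\medskip\noindent\textbf{1. Postponement and Blocks.}
Let $\tau'_v=\max\{\tau_v,K\ell_v\}$. For $s>0$, write $\lceil t\rceil_s$
for the smallest number of the form $s\gamma^b$, $b\in\mathbb Z$, that is at
least $t$. Among all values taken by the variables $\tau'_v$, choose a value
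$s$ that minimizes
\[
 R(s)=\sum_{v\in J}w_v\,\Ex\lceil\tau'_v\rceil_s .
\]
Set $T_b=s\gamma^b$ and $z_{v,b}=\Pr[\lceil\tau'_v\rceil_s=T_b]$. Let
$\calB$ consist of the indices $b$ for which some $z_{v,b}$ is positive.

\medskip\noindent\textbf{2. Rounding.}
If $z_{v,b}>0$, then $T_b\ge K\ell_v\ge Kd_v$. We can therefore apply
Theorem~\ref{thm:rounding} with $\Delta_b=T_b/K$ and $c_{v,b}=w_vT_b$. Let
$\beta$ be the resulting assignment.

\medskip\noindent\textbf{3. List Scheduling.}
Apply Lemma~\ref{lem:list} to the labels $P_v=\mu T_{\beta(v)}$.

\begin{lemma}\label{lem:star}
The labels in Step~3 are admissible, and $\STAR_{\gamma,K}$ runs in
polynomial time. Its schedule satisfies
\[
 \cost\le a\Lambda+\bigl(a(K-1)+1\bigr)D .
\]
\end{lemma}

\begin{proof}
Since $z_{v,\beta(v)}>0$, we have $P_v\ge T_{\beta(v)}\ge d_v$. Fix
$u\in V$ and $t>0$, and let $b$ be the largest integer with $\mu T_b\le t$.
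The jobs of label at most $t$ are those with $\beta(v)\le b$. As
$\lceil\tau'_v\rceil_s\ge\tau_v$, we have
$\sum_{b'\le b}z_{v,b'}\le F_v(T_b)$. Summing \eqref{eq:block-error} over
the blocks $b'\le b$ and using \eqref{eq:prefix} gives
\[
 \sum_{v:\,\beta(v)\le b}p_{uv}
 \le\sum_{v\in J}p_{uv}F_v(T_b)+\sum_{b'\le b}\frac{T_{b'}}K
 \le T_b+\frac{\gamma\,T_b}{K(\gamma-1)}=\mu T_b\le t .
\]
So the labels are admissible. By Lemma~\ref{lem:list} and the cost guarantee
of Theorem~\ref{thm:rounding}, the schedule costs at most $\mu R(s)+D$.

Next, the chosen $s$ minimizes $R$ over all positive reals. To see this,
start from any positive number $s'$ and decrease it until some value of some
$\tau'_v$ has the form $s'\gamma^b$. Meanwhile all rounded values decrease
proportionally. The resulting geometric progression is one of those tried
in Step~1.

Let $U$ be uniform in $[0,1)$. For fixed $t>0$, the ratio
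$\lceil t\rceil_{\gamma^U}/t$ has the same distribution as $\gamma^U$, whose
mean is $(\gamma-1)/\ln\gamma$. Also, $\tau_v\ge\ell_v$ implies
$\tau'_v\le\tau_v+(K-1)\ell_v$. Therefore
\[
 R(s)\le\Ex_U R(\gamma^U)\le\frac{\gamma-1}{\ln\gamma}
 \bigl(\Lambda+(K-1)D\bigr),
\]
which proves the cost bound. There are at most $k|J|$ candidates for $s$ and
at most $k|J|$ blocks, and all numbers have polynomial size.
\end{proof}

In particular, short jobs can be scheduled almost optimally.

\begin{corollary}\label{cor:short}
For every fixed rational $\varepsilon\in(0,1]$, both the preemptive problem
and Data Migration admit a polynomial-time algorithm with cost at most
$(1+\varepsilon)\OPT+24D/\varepsilon^2$.
\end{corollary}

\begin{proof}
Take $\eta=\varepsilon/4$, $\gamma=1+\eta$, and $K=\eta^{-2}$. Then
$\mu\le1+5\eta/4$ and $(\gamma-1)/\ln\gamma\le(1+\gamma)/2=1+\eta/2$, so
$a\le1+2\eta$. Hence $a(1+\eta)\le1+\varepsilon$ and
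$a(K-1)+1\le aK\le24/\varepsilon^2$. Apply Lemmas~\ref{lem:lp}
and~\ref{lem:star}.
\end{proof}

\subsection{Scheduling via Slow Motion}

For $\lambda\in(0,1]$, define
\[
 \tau_v(\lambda)=\min\{t:F_v(t)\ge\lambda\},\qquad
 Q(\lambda)=\sum_{v\in J}w_v\tau_v(\lambda).
\]
The function $Q$ is a left-continuous step function whose jumps lie among
the numbers $F_v(t_i)$. Consequently $Q(\lambda)/\lambda$ attains its
minimum at one of the positive numbers $F_v(t_i)$. Compute a minimizer
$\lambda^*$, and put
\begin{equation}\label{eq:slow-labels}
 P^*_v=\frac{\tau_v(\lambda^*)}{\lambda^*},\qquad
 Z=\sum_{v\in J}w_vP^*_v=\frac{Q(\lambda^*)}{\lambda^*}.
\end{equation}

Algorithm $\SLOW$ is the slow-motion algorithm of~\cite{SS97,QS02b}. In the
interval $(t_{i-1}/\lambda^*,t_i/\lambda^*]$ it processes an amount
$x_{e,i}/\lambda^*$ of every edge $e$, except that finished edges are
omitted. By \eqref{lp1} and Lemma~\ref{lem:polytope}, this can be done with
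polynomially many matchings.

\begin{lemma}\label{lem:slow}
Algorithm $\SLOW$ returns a preemptive schedule with $C_v\le P^*_v$ for all
$v\in J$. The labels $P^*_v$ are admissible, and
\begin{equation}\label{eq:circle}
 Z\le\Lambda+\sqrt{\Lambda^2-D^2}.
\end{equation}
\end{lemma}

\begin{proof}
Release dates are respected by \eqref{lp4}, because $\lambda^*\le1$. By
\eqref{lp2}, the time reserved for an edge $e\in\delta(v)$ up to $P^*_v$ is
at least $p_eF_v(\tau_v(\lambda^*))/\lambda^*\ge p_e$. Thus $C_v\le P^*_v$.

Clearly $P^*_v\ge\ell_v\ge d_v$. If $P^*_v\le t$, then
$F_v(\lambda^*t)\ge\lambda^*$. So \eqref{eq:prefix} gives
\[
 \sum_{v:\,P^*_v\le t}p_{uv}
 \le\frac1{\lambda^*}\sum_{v\in J}p_{uv}F_v(\lambda^*t)\le t ,
\]
and the labels are admissible.

Finally, $Q(\lambda)\ge\lambda Z$ by the choice of $\lambda^*$, and
$Q(\lambda)\ge D$ because $\tau_v\ge\ell_v$. In particular, $Z\ge D$. Since
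$\Ex\tau_v=\int_0^1\tau_v(\lambda)\,d\lambda$, we obtain
\[
 \Lambda=\int_0^1Q(\lambda)\,d\lambda
 \ge\int_0^1\max\{D,\lambda Z\}\,d\lambda=\frac Z2+\frac{D^2}{2Z}.
\]
This rearranges to $(Z-\Lambda)^2\le\Lambda^2-D^2$.
\end{proof}

\subsection{Final Bound for Scheduling with Preemption}

\begin{lemma}\label{lem:dichotomy}
If $D\le\Lambda/40$, then the schedule of $\STAR_{3/2,12}$ costs at most
$1.992\Lambda$. Otherwise $Z\le(2-1/3200)\Lambda$.
\end{lemma}

\begin{proof}
For $\gamma=3/2$ and $K=12$, the constants in \eqref{eq:constants} are
$\mu=5/4$ and $a=5/(8\ln1.5)<1.542$. If $D\le\Lambda/40$, then
Lemma~\ref{lem:star} bounds the cost by
\[
 1.542\Lambda+17.962D\le1.99105\Lambda .
\]
If $D>\Lambda/40$, then \eqref{eq:circle} gives
$Z\le(1+\sqrt{1-1/1600})\Lambda\le(2-1/3200)\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmtn}]
Solve \eqref{lp}, run $\STAR_{3/2,12}$ and $\SLOW$, and keep the cheaper
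schedule. The schedule of $\SLOW$ costs at most $Z$. By
Lemmas~\ref{lem:lp} and~\ref{lem:dichotomy}, the output costs at most
\[
 \Bigl(2-\frac1{3200}\Bigr)(1+10^{-6})\OPT<1.9997\OPT .\qedhere
\]
\end{proof}

\section{Scheduling without Preemption}\label{sec:nonpmtn}

For $\alpha,\alpha'\ge0$, inequality \eqref{eq:circle} and the
Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:cs}
 \alpha Z+\alpha'D\le\alpha\Lambda+\alpha\sqrt{\Lambda^2-D^2}+\alpha'D
 \le\Bigl(\alpha+\sqrt{\alpha^2+\alpha'^2}\Bigr)\Lambda .
\end{equation}
We apply this to schedules built from the labels $P^*_v$.

\subsection{Final Bounds for Data Migration}

\begin{proof}[Proof of Theorem~\ref{thm:dm}]
Here $\Lambda\le\OPT$, and Lemma~\ref{lem:list} produces non-preemptive
schedules. With the labels $P^*_v$, it gives a schedule of cost at most
$Z+D$. By \eqref{eq:cs} with $\alpha=\alpha'=1$, this is at most
$(1+\sqrt2)\OPT$.

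For the second assertion, we use Lemma~\ref{lem:dichotomy}. If
$D\le\Lambda/40$, then $\STAR_{3/2,12}$ returns a non-preemptive schedule of
cost at most $1.992\OPT$. Otherwise $Z\le(2-1/3200)\OPT$. The preemptive
schedule of $\SLOW$ meets the deadlines $\lceil P^*_v\rceil$, so
Lemma~\ref{lem:rs} with $q=10^6$ gives a non-preemptive schedule of cost at
most
\[
 (1+14/q)(Z+W)+(q+14)W\le1.9998\OPT+O(W).\qedhere
\]
\end{proof}

\subsection{Final Bound for Arbitrary Lengths}

Without preemption, an edge with a large label could start early and block
more urgent edges. Following~\cite{Kim05,GHKS06}, we prevent this by making
every edge wait before it starts. We include the short analysis in our
notation.

\begin{lemma}\label{lem:wait}
Given admissible labels and a rational $\theta>0$, one can compute in
polynomial time a non-preemptive schedule with
\[
 C_v\le(1+\theta)P_v+(1+1/\theta)\ell_v\qquad(v\in J).
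\]
\end{lemma}

\begin{proof}
Each edge $e$ has a counter, initially zero. The counter grows at unit rate
while $e$ is released, has not started, and has both endpoints idle. Once
the counter reaches $\theta P_e$, the edge starts as soon as both endpoints
are idle. If several edges can start at the same moment, we start a maximal
matching among them. Thus the counter of $e$ never exceeds $\theta P_e$. The
process can be simulated with $O(|E|)$ events.

Let $e$ join a job $v$ to a vertex $u$, and let $S$ be its starting time.
Let $I$ be the total time before $S$ during which $u$ is idle. At each such
moment, either $e$ is not yet released, or $v$ processes another edge, or
the counter of $e$ grows. Hence
\[
 I\le r_v+(d_v-p_e)+\theta P_e\le\theta P_v+\ell_v-p_e .
\]
If an edge $f\in\delta(u)$ starts before $S$, then its counter has grown for
time $\theta P_f$ while $u$ was idle. So $P_f\le I/\theta$. By
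\eqref{eq:edge-labels}, all such edges have total length at most $I/\theta$.
Therefore $e$ finishes at time
\[
 S+p_e\le(1+1/\theta)I+p_e\le(1+1/\theta)(\theta P_v+\ell_v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonpmtn}]
Apply Lemma~\ref{lem:wait} to the labels $P^*_v$ with $\theta=3/4$. By
\eqref{eq:cs} and Lemma~\ref{lem:lp}, the cost is at most
\[
 \frac74Z+\frac73D\le\Bigl(\frac74+\frac{35}{12}\Bigr)\Lambda
 =\frac{14}3\Lambda\le\frac{14}3(1+10^{-6})\OPT<4.67\OPT .\qedhere
\]
\end{proof}

\end{document}
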